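\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Sp{Sp}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\KK{\mathbb K}
\newcommand\ZZ{\mathbb Z}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\p{\mathfrak p}
\newcommand\m{\mathfrak m}
\newcommand\fb{\mathfrak b}
\newcommand\eps{\varepsilon}
\newcommand\bra[2]{\langle#1,#2\rangle}

\begin{document}

\title[A bound for intermediate Ricci curvature]
{A linear dimension bound for positive intermediate Ricci curvature with symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

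\begin{abstract}
We show that a simply connected homogeneous space with nonzero Euler characteristic and $\Ric_k>0$ is diffeomorphic to a rank one symmetric space or has dimension at most $2k+22$. Neither constant can be lowered. We also give bounds for every corank and every cohomogeneity. It follows that, for nonzero Euler characteristic and bounded cohomogeneity, the largest dimension in which another homotopy type occurs grows linearly with $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, simply connected Riemannian manifold of dimension $n$, and let $1\le k<n$. One says that $M$ has {\it positive $k$th intermediate Ricci curvature}, written $\Ric_k>0$, if
$$\sec(x,y_1)+\cdots+\sec(x,y_k)>0$$
for all orthonormal tangent vectors $x,y_1,\dots,y_k$. For $k=1$ this is positive sectional curvature, and for $k=n-1$ it is positive Ricci curvature. We say that $M$ has {\it rank one type} if it is homotopy equivalent to a compact rank one symmetric space.

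How small can $k$ be, compared with $n$, if $M$ is highly symmetric and not of rank one type? For $k=1$, Wallach \cite{wallach} classified the homogeneous examples of even dimension. They have nonzero Euler characteristic, and those not of rank one type have $n\le24$. Our first theorem extends this bound to every $k$.

\begin{thm}\label{main1}
Let $M$ be homogeneous, with $\Ric_k>0$ and $\chi(M)\ne0$. If $M$ is not diffeomorphic to a rank one symmetric space, then
$$n\le 2k+22 .$$
Equality occurs exactly when $k=1$ and $M=F_4/\mathrm{Spin}(8)$.
\end{thm}

Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Mouill\'e \cite{dgm} found several infinite series of homogeneous spaces with $k/n\to1/2$ (see Table~\ref{table2}). So the coefficient $2$ is optimal as well.

More generally, let $G$ be a compact connected group of isometries of $M$. Let $c=\dim M/G$ be its cohomogeneity, and let $s$ be the least dimension of an orbit of a maximal torus of $G$. We call $s$ the {\it corank}. If $M=G/H$, then $s=\rank G-\rank H$. If $\chi(M)\ne0$, then the torus has a fixed point and $s=0$. We always have $s\le k$ (Lemma~\ref{lem:rank}).

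\begin{thm}\label{main2}
Let $M=G/H$ have $\Ric_k>0$ and corank $s$. If $M$ does not have rank one type, then $n<2k+144(s+5)^2$.
\end{thm}

\begin{thm}\label{main3}
Let $M$ have $\Ric_k>0$, and let $G$ act with cohomogeneity $c$ and corank $s$. If $M$ does not have rank one type, then $n<9000\,(c+s+1)(c+k)$.
\end{thm}

The closest earlier work is that of Wilking \cite{wilking2}. He proved that if $k=1$, $c\ge1$ and $n>18(c+1)^2$, then $M$ is tangentially homotopy equivalent to a rank one symmetric space. For $k=1$ and $c\ge1$ this is stronger than Theorem~\ref{main3}. He takes up intermediate Ricci curvature in \cite[Remark 3, p.~666]{wilking2}. As recorded in \cite[\S1]{ddgr}, that remark shows, for instance, that a homogeneous space with $\Ric_2>0$ and $n>3600$ has rank one type. We therefore make no claim to the mere existence of a bound on $n$. Our subject is its growth in $k$. We know of no earlier bound that is linear in $k$, except for symmetric spaces and the other special families computed in \cite{dgm}.

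\begin{cor}\label{cor1}
Let $n(c,k)$ be the largest dimension of a closed, simply connected manifold, not of rank one type, with $\chi\ne0$, $\Ric_k>0$ and cohomogeneity at most $c$. Then
$$2k\le n(c,k)<9000\,(c+1)(c+k)\quad\text{and}\quad n(0,k)\le 2k+22 .$$
\end{cor}

\begin{cor}\label{cor2}
Along any sequence of simply connected homogeneous spaces with $\Ric_k>0$, not of rank one type, for which $n\to\infty$ and $s=o(\sqrt n)$, we have $\liminf k/n\ge1/2$. The value $1/2$ is attained both in even and in odd dimensions.
\end{cor}

When $s$ is comparable to $k$, our bounds are only quadratic in $k$. We do not know whether the dependence on $s$ can be removed. The basic case left open is that of left-invariant metrics on $SU(N)$.

The proofs have two ingredients. Section~\ref{sec:roots} uses the Gauss equation at one point to show that most root spaces lie in the principal isotropy algebra. If $n$ is large, this yields a large group $\Sp(d)$ acting on a tangent space through few copies of its natural module. Section~\ref{sec:sp} shows that such an action forces rank one type, because the logarithm of a determinant of Killing fields is concave. Theorems \ref{main3} and \ref{main2} are deduced in Sections \ref{sec:cohom} and \ref{sec:hom}. Theorem~\ref{main1} needs only Section~\ref{sec:roots} and a count of roots, which we carry out type by type in Sections \ref{sec:classical} and \ref{sec:exc}. Section~\ref{sec:cor} contains the examples and the proofs of the corollaries.

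We refer to \cite{bredon} for transformation groups and to \cite{bourbaki} for root systems.

\section{Roots of a principal isotropy algebra}\label{sec:roots}

From now on $M$ has $\Ric_k>0$. In particular:
\begin{equation}\label{count}
\parbox{0.82\textwidth}{if $x,y_1,\dots,y_j$ are orthonormal and $\sec(x,y_i)\le0$ for all $i$, then $j<k$.}
\end{equation}
We regard the elements of the Lie algebra $\g$ of $G$ as Killing fields. Commuting Killing fields $X,Y$ have flat orbits. So, at a point where they are orthonormal, the Gauss equation gives
\begin{equation}\label{gauss}
\sec(X,Y)=|\nabla_XY|^2-\bra{\nabla_XX}{\nabla_YY}.
\end{equation}
Commuting fields are used to bound curvature in \cite{wallach,wz}, and for $\Ric_k$ in \cite{mouille1}.

Fix a point $p$ on a principal orbit, with isotropy group $H$. Let $S\subset T$ be maximal tori of $H$ and $G$. Let $\Phi$ be the set of roots of $G$, and let $\g_\alpha=\g_{-\alpha}\subset\g$ be the real root plane of $\alpha$. Roots $\alpha,\beta$ are {\it strongly orthogonal} if neither of $\alpha\pm\beta$ is a root or zero. They are then orthogonal, and $[\g_\alpha,\g_\beta]=0$. Set $a=c+s$.

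\begin{lemma}\label{lem:rank}
We have $s\le k$ and $\dim T-\dim S\le a$.
\end{lemma}

Consider the sums of at most three roots that restrict to zero on $S$. By Lemma~\ref{lem:rank}, their span is spanned by at most $a$ of them. Let $V$ be the span of the roots used in these $a$ or fewer sums, and let $\Gamma$ be a base of the root system $\Phi\cap V$. Then $|\Gamma|\le3a$, and
\begin{equation}\label{V}
\text{a sum of at most three roots that restricts to zero on $S$ lies in $V$.}
\end{equation}
Call a root {\it good} if it is strongly orthogonal to every element of $\Gamma$. Let $\Psi$ be the set of good roots $\alpha$ with $\g_\alpha\not\subset\h$.

\begin{lemma}\label{lem:eta}
If $\alpha$ is good, then $\g_\alpha$ is a nontrivial irreducible $S$-module which occurs only once in $\g$. There are vectors $\eta_\alpha=\eta_{-\alpha}$, $\alpha\in\Psi$, normal to $Gp$ at $p$, such that
$$\sec(X_p,Y_p)=-\bra{\eta_\alpha}{\eta_\beta}$$
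whenever $\alpha,\beta\in\Psi$ are strongly orthogonal and $X\in\g_\alpha$, $Y\in\g_\beta$ are nonzero.
\end{lemma}

\begin{lemma}\label{lem:few}
Let $\Psi'\subset\Psi$. Suppose that each element of $\Psi'$ is strongly orthogonal to all but at most $D$ roots. Then $|\Psi'|\le(c+1)(D+k)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
Both facts are known; see \cite{mouille2} and \cite[Ch.~IV]{bredon}. We include the short proofs.

Suppose $s>0$. Take a point whose $T$-orbit has dimension $s$, let $T_0$ be the identity component of its stabilizer in $T$, and let $F$ be the component of $M^{T_0}$ through it. Write a complement of the Lie algebra of $T_0$ in that of $T$ as $\RR X_0\oplus\mathfrak a$. By minimality of $s$, no nonzero element of this complement has a zero on $F$. Choose $(X,q)\in(X_0+\mathfrak a)\times F$ minimizing $|X_q|$, and let $J=\nabla X$ on $T_qF$.

Both $\mathfrak a_q$ and the image of $J$ are orthogonal to $X_q$. Hence the vectors $v\perp X_q$ with $Jv\in\mathfrak a_q$ form a space of dimension at least $s-1$. Take a unit vector $v$ in it and write $Jv=Y_q$ with $Y\in\mathfrak a$. Since $X$ and $Y$ commute, the derivative of $\bra XY$ along $v$ is $2\bra{Jv}Y$. Thus
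$$0\le\frac{d^2}{du^2}\Big|_{0}\tfrac12|X-uY|^2_{\exp(uv)}
=|Jv|^2-|X|^2\sec(X,v)-4\bra{Jv}Y+|Y|^2 .$$
So $\sec(X,v)\le0$, and $s-1<k$ by \eqref{count}.

Some isotropy group of $G$ has rank at least $\rank G-s$, and its slice representation has cohomogeneity $c$. It remains to see that, in a representation of cohomogeneity $c$, passing to the principal isotropy group lowers the rank by at most $c$. If the representation is nonzero, some $v\ne0$ is fixed by a subtorus of codimension at most $1$ in a maximal torus. The slice at $v$ is the sum of $\RR v$ and a representation of cohomogeneity $c-1$. Now use induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:eta}]
Write a bar for restriction to $S$, and let $\alpha$ be good. Then $\g_\alpha$ commutes with the subalgebra generated by the $\g_\gamma$, $\gamma\in\Gamma$. So $\alpha$ is strongly orthogonal to all of $\Phi\cap V$, and $\alpha\perp V$. We use \eqref{V} repeatedly. First, $\bar\alpha\ne0$. If $\gamma\neq\alpha$ were a root with $\bar\gamma=\bar\alpha$, then $\gamma-\alpha\in V$ and $\bra\gamma\alpha>0$. So $\gamma-\alpha$ would be a root in $V$ whose sum with $\alpha$ is a root, which is impossible. This proves the first assertion.

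Next, $2\bar\alpha$ is not a weight of $S$ on $\g$, since $\gamma-2\alpha\in V$ would give the Cartan integer $\bra\gamma{\alpha^\vee}=4$. Now let $\beta$ be good and strongly orthogonal to $\alpha$. Then $\bar\alpha+\bar\beta\ne0$. Suppose that $\gamma=\alpha+\beta+v$ is a root with $\bar v=0$, so that $v\in V$. Since $\gamma$ has positive inner product with both $\alpha$ and $\beta$, the difference $\gamma-\alpha=\beta+v$ is a root. By the first assertion $v=0$, contrary to strong orthogonality. The same applies to $-\beta$.

As $H$ acts trivially on the normal space of $Gp$, we conclude that $\pm2\bar\alpha$ and $\pm\bar\alpha\pm\bar\beta$ are not weights of $T_pM$.

Now take $\alpha,\beta\in\Psi$. The bilinear map $(X,Y)\mapsto(\nabla_XY)_p$ is $S$-equivariant, so it vanishes on $\g_\alpha\times\g_\beta$. For the same reason $(\nabla_XX)_p$ is fixed by $S$ for $X\in\g_\alpha$. Hence it takes a single value $\eta_\alpha$ on the circle $|X_p|=1$.

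The component of $\eta_\alpha$ tangent to the orbit is $Z_p$ for some $Z\in\g$ fixed by $S$. Since $\g_\alpha$ occurs only once, $\operatorname{ad}Z$ preserves it. It acts there skew-symmetrically for the $S$-invariant inner product, which is unique up to scale. The Killing equations give $\bra{\nabla_XX}Z=\pm\bra{[Z,X]}X=0$ at $p$. Thus $\eta_\alpha$ is normal, and \eqref{gauss} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:few}]
The planes $(\g_\beta)_p$, $\pm\beta\in\Psi$, are pairwise inequivalent $S$-modules, so they are mutually orthogonal. Fix $\alpha\in\Psi$. By \eqref{count}, fewer than $k$ roots $\beta\in\Psi$ are strongly orthogonal to $\alpha$ and satisfy $\bra{\eta_\alpha}{\eta_\beta}\ge0$. Choosing greedily, we find at least $|\Psi'|/(D+k)$ roots whose vectors $\eta_\alpha$ have pairwise negative inner products. There are at most $c+1$ such vectors in $\RR^c$.
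\end{proof}

The orthogonality just noted also shows that $|\Psi|\le n$. In the other direction, suppose that every root is strongly orthogonal to all but at most $D$ roots. Then at most $3aD$ roots fail to be good, so
\begin{equation}\label{dim}
n\le c+a+3aD+|\Psi| .
\end{equation}

\section{Actions of $\Sp(d)$}\label{sec:sp}

The aim of this section is the following.

\begin{prop}\label{prop:sp}
Let $K=\Sp(d)$ act isometrically on $M$ with a fixed point $o$. Suppose that $T_oM$ is the sum of a trivial module and $r\ge1$ copies of $\HH^d$. If $4d\ge16r+k$, then $M$ has rank one type.
\end{prop}

This is a version for $\Ric_k$ of Wilking's chain theorem \cite{wilking2}. The plan of comparing $M$ with a classifying space and then applying periodicity is his. Since $M/K$ need not be positively curved, we obtain concavity from Jacobi fields (compare \cite{vz}) rather than from a distance function. The coefficient of $k$ in the hypothesis is what yields the coefficient $2$ in Theorem~\ref{main2}.

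We need Wilking's connectedness lemma in the following form \cite[Theorem 2.1 and Remark 2.4]{wilking1}; see also \cite{mouille2}.

\begin{thm}\label{conn}
If $F$ is a closed, connected, totally geodesic submanifold of codimension $\ell$ in a closed $n$-manifold $M$ with $\Ric_k>0$, then the inclusion $F\to M$ is $(n-2\ell+2-k)$-connected.
\end{thm}

Assume the hypotheses of Proposition~\ref{prop:sp}, so that $d>4r$. Set
$$\tau=4(d-r)+2\ge12r+k+2 .$$
Subspaces of $\HH^d$ and their dimensions are quaternionic. For a subspace $E$, let $B(E)=\Sp(E^\perp)$.

If $E+E'\ne\HH^d$, then $B(E)$ and $B(E')$ generate $B(E\cap E')$. Indeed, take a unit vector $b\perp E+E'$. For every subspace $W$ containing $b$, the Lie algebra of $\Sp(W)$ is generated by the elements $wb^*-bw^*$, $w\in W$, and these are additive in $w$.

Every $q\in M$ has the form $\exp_o(v_0,w_1,\dots,w_r)$ with $v_0$ fixed and $w_i\in\HH^d$. If $E$ is the span of the $w_i$, then $B(E)$ fixes this geodesic from $o$ to $q$. Let $E_q$ be a subspace of least dimension such that $B_q=B(E_q)$ fixes $q$. Then $\dim E_q\le r$, and by the preceding paragraph
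\begin{equation}\label{least}
\text{if $B(E)$ fixes $q$ and $\dim E\le2r$, then $E_q\subset E$.}
\end{equation}
So $E_q$ is unique, and the stabilizer of $q$ is $L_q\times B_q$ with $L_q\subset\Sp(E_q)$. Moreover,
\begin{equation}\label{semi}
\text{if $q_i\to q$ and $E_{q_i}\to E$, then $E_q\subset E$.}
\end{equation}
Let $M^\circ=\{q\mid\dim E_q=r\}$.

\begin{lemma}\label{lem:tangent}
As a $B_q$-module, $T_qM$ is the sum of a trivial module and $r$ copies of $E_q^\perp$. The set $M^\circ$ is open, $E_q$ depends smoothly on $q\in M^\circ$, and the inclusion $M^\circ\to M$ is $(\tau+1)$-connected.
\end{lemma}

\begin{lemma}\label{lem:concave}
$M^\circ$ is equivariantly diffeomorphic to the normal bundle of an orbit $\mathcal O=K/(L\times\Sp(d-r))$, where $L\subset\Sp(r)$.
\end{lemma}

\begin{lemma}\label{lem:BL}
There is a $(\tau+1)$-connected map $f\colon M\to BL$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
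Parallel transport from $o$ proves the first assertion for a subgroup $B(E)\subset B_q$ with $\dim E\le r$. This subgroup has rank at least $2$, and the weights of $B_q$ on $T_qM$ are invariant under permutation of the coordinates. So these weights are all of the form $0$ or $\pm\eps_i$, and the first assertion follows.

The tangent space of $Kq$ accounts for $\dim E_q$ of the $r$ copies, and the slice contains the others. If $q\in M^\circ$, then $B_q$ acts trivially on the slice, so $E_q$ is constant along it. This gives openness and smoothness. If $q\notin M^\circ$, the orbit type stratum of $q$ has codimension at least $4(d-r+1)=\tau+2$. The last assertion follows by transversality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
Give the Lie algebra of $K$ an invariant inner product, and let $\m(E)\cong\Hom_\HH(E,E^\perp)$ be its off-diagonal part with respect to $E\oplus E^\perp$. For $q\in M^\circ$, the evaluation map $\m(E_q)\to T_qM$ is injective. Let $\phi(q)$ be the logarithm of the factor by which it multiplies volume. Then $\phi$ is smooth and $K$-invariant.

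Suppose that $q_i\in M^\circ$ converge to $q\notin M^\circ$ and that $E_{q_i}\to E$. By \eqref{semi}, $E$ properly contains $E_q$, so some nonzero element of $\m(E)$ vanishes at $q$. Thus $\phi(q_i)\to-\infty$, and the superlevel sets of $\phi$ are compact.

Let $\gamma$ be a unit speed geodesic leaving $q\in M^\circ$ normally to $Kq$. It is fixed by $B_q$ and normal to all orbits that it meets. The nontrivial $B_q$-submodules of the tangent spaces along $\gamma$ span a parallel bundle $\mathcal V\perp\dot\gamma$ of rank $4r(d-r)\ge k$. Near $q$, evaluation is an isomorphism $J\colon\m(E_q)\to\mathcal V$, and $\phi\circ\gamma=\log|\det J|$ in a parallel orthonormal frame.

Killing fields are Jacobi fields, so $J''+RJ=0$, where $R$ is the Jacobi operator on $\mathcal V$. The operator $A=J'J^{-1}$ is symmetric, because
$$\bra{X'}Y-\bra X{Y'}=\bra{[X,Y]}{\dot\gamma}=0$$
for Killing fields $X,Y$ of $K$. Therefore
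$$(\phi\circ\gamma)''=\tr A'=-\tr A^2-\tr R<0 .$$
So every critical orbit of $\phi$ is a nondegenerate local maximum. Since $M^\circ$ is connected, there is exactly one such orbit, and the lemma follows from equivariant Morse theory \cite{wasserman}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:BL}]
Pull back $K/\Sp(d-r)\to\mathcal O$ to a $K$-equivariant principal $L$-bundle $\Sigma^\circ\to M^\circ$. Note that $B_q$ acts trivially on the fibre over $q$. The Stiefel manifold $K/\Sp(d-r)$ is $\tau$-connected, and $\mathcal O\to M$ is $(\tau+1)$-connected. So it is enough to find a principal $L$-bundle over $M$ that agrees with $\Sigma^\circ$ over $\mathcal O$, and to take its classifying map.

Let $\mathcal F\subset TM$ consist of the $v\in T_qM$, $q\in M$, for which there is a subspace $W\perp E_q$ of dimension $r$ with
$$\bra{gv}v=\operatorname{Re}\tr(g|_W)\qquad\text{for all }g\in\Sp(W).$$
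By \eqref{semi}, $\mathcal F$ is compact. Identify the nontrivial part of $T_qM$ isometrically and equivariantly with $(E_q^\perp)^r$. Averaging the displayed condition over $g$ shows that $v=(w_1,\dots,w_r)$ with $w_i\in W$. The condition then says that $\sum w_iw_i^*=1_W$, that is, that the $w_i$ are an orthonormal basis of $W$. Thus the fibre $\mathcal F_q$ is a single $B_q$-orbit, and the stabilizer of $v$ is $B(E_q+W)$.

Choose $\lambda>0$ so that $\lambda\sqrt r$ is less than the injectivity radius. Let $v\in\mathcal F_q$ and $q'=\exp(uv)$ with $0<u\le\lambda$. By \eqref{least}, $B(E_q+W)\subset B_{q'}$. We claim that $q'\in M^\circ$. Otherwise some nonzero $w\in W$ is orthogonal to $E_{q'}$. Then $\Sp(w\HH)$ fixes $q$ and $q'$, and hence $v$, which is false.

Let $\Sigma$ be the space of pairs $(v,\sigma)$ with $v\in\mathcal F$ and $\sigma\in\Sigma^\circ_{\exp(\lambda v)}$, modulo the relation
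$$(v,\sigma)\sim(gv,g\sigma)\qquad(v\in\mathcal F_q,\ g\in B_q).$$
This relation is closed by \eqref{semi}, so $\Sigma$ is compact Hausdorff. The stabilizer of $v$ in $B_q$ acts trivially on $\Sigma^\circ_{\exp(\lambda v)}$. Hence $L$ acts freely on $\Sigma$, with quotient $M$. By Gleason's theorem \cite[II.5.8]{bredon}, $\Sigma\to M$ is a principal bundle.

Finally, choose a $K$-invariant connection on $\Sigma^\circ$. For $q\in\mathcal O$, parallel transport along $\exp(uv)$ gives an $L$-map $\Sigma^\circ_q\to\Sigma_q$. It does not depend on $v\in\mathcal F_q$, since $B_q$ is transitive on $\mathcal F_q$ and trivial on $\Sigma_q^\circ$. These maps identify the two bundles over $\mathcal O$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sp}]
Set $\ell=4r$, and note that $n\ge4rd\ge r(4\ell+k)$. The component $F$ through $o$ of the fixed set of a coordinate subgroup $\Sp(1)$ has codimension $\ell$. By Theorem~\ref{conn}, $F$ is simply connected. Let $e\in H^\ell(M;\ZZ)$ be its Poincar\'e dual. As in \cite[Lemma 2.2]{wilking1}, multiplication by $e$ is the composite
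$$H^i(M)\to H^i(F)\cong H_{n-\ell-i}(F)\to H_{n-\ell-i}(M)\cong H^{i+\ell}(M).$$
By Theorem~\ref{conn}, it is an isomorphism, with any coefficients, for
\begin{equation}\label{range}
\ell+k-1\le i\le n-2\ell-k+1 .
\end{equation}

By Lemma~\ref{lem:BL}, $L$ is connected and $f^*$ is an isomorphism in degrees at most $\tau$. Write $e=f^*\bar e$. We claim that $L$ is trivial, $S^1$ or $\Sp(1)$, and that $f^*$ is an isomorphism in degrees at most $n/2+5$.

If $n<4\ell+2k$, then $r=1$. So $L\subset\Sp(1)$ and $\tau\ge k+14>n/2+5$, and the claim holds.

Suppose that $n\ge4\ell+2k$. The $\ell$ consecutive integers $i$ starting at $\ell+k-1$ satisfy \eqref{range} and $i+\ell\le\tau$. For these $i$, multiplication by $\bar e$ is an isomorphism $H^i(BL)\to H^{i+\ell}(BL)$. In particular, $H^*(BL)/(\bar e)$ vanishes in $\ell$ consecutive positive degrees.

The ring $H^*(BL;\mathbb Q)$ is polynomial on $\rank L$ generators. Their degrees are at most $\ell$, since a simple factor of $L$ acts nontrivially on $\CC^{2r}$ and so has Coxeter number at most $2r$. Every generator is therefore nilpotent modulo $\bar e$, which forces $\rank L\le1$. The same argument applied to $H^*(BSO(3);\mathbb F_2)=\mathbb F_2[w_2,w_3]$ excludes $SO(3)$.

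If $L\ne1$, then $H^*(BL;\ZZ)=\ZZ[x]$ with $\deg x=2$ or $4$, and the isomorphisms above show that $\pm\bar e$ is a power of $x$. So in all three cases multiplication by $\bar e$ is an isomorphism on $H^i(BL)$ for every $i>0$. By \eqref{range} and induction, $f^*$ is an isomorphism in degrees up to $n-\ell-k+1\ge n/2+5$. This proves the claim.

If $L=1$, Poincar\'e duality shows that $M$ is a homotopy sphere. Otherwise choose a multiple $i$ of $\deg x$ with $n/2-4<i\le n/2$. Duality in degrees $i$ and $n-i$ shows that a power of $f^*x$ generates $H^n(M;\ZZ)$. Deform $f$ into the $n$-skeleton $\CC P^{n/2}$ or $\HH P^{n/4}$ of $BL$. The resulting map has degree $\pm1$ and is an isomorphism on cohomology and homology up to degree $n/2+4$. By duality it is an isomorphism in all degrees, and hence a homotopy equivalence.
\end{proof}

\section{Manifolds of a given cohomogeneity}\label{sec:cohom}

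We return to the notation of Section~\ref{sec:roots}. Let $\g_1$ be a simple ideal of $\g$ of type $A_{N-1}$, $B_N$, $C_N$ or $D_N$. Its roots are written in coordinates $\eps_1,\dots,\eps_N$, and the {\it support} of a root is the set of the one or two indices that it involves. A root with two-element support is strongly orthogonal to every root with disjoint support. Each root of $\g_1$ is strongly orthogonal to all but at most $8N$ roots. For an exceptional ideal we use the bound $240$.

Let $I$ be a set of $N-t\ge3$ indices. The root planes whose support is a two-element subset of $I$ generate a subalgebra $\fb$, which is $\mathfrak{su}(N-t)$, $\mathfrak{so}(2N-2t)$ or $\mathfrak{sp}(N-t)$. It is already generated by those whose support contains one fixed $i\in I$. We call $\fb$ a {\it block of defect $t$}. Let $U$ be its natural module, a vector space over $\KK=\CC$, $\RR$ or $\HH$, and let $\nu=\dim_\RR U$. Then $\nu$ is even and $\nu\ge2(N-t)$. The natural module of $\g_1$ is $U\oplus U'$, where
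$$\dim_\KK U'\le2t+1,\qquad\dim_\RR U'\le4t+1 ,$$
and as a $\fb$-module
\begin{equation}\label{split}
\g=\fb\oplus\Hom_\KK(U',U)\oplus(\text{trivial}).
\end{equation}

We attach a graph to $\g_1$. Its vertices are the indices outside the supports of the elements of $\Gamma$. We join $i$ and $j$ if some root with support $\{i,j\}$ lies in $\Psi$. There are at least $N-6a$ vertices, and the sum of their degrees is at most the number of roots of $\g_1$ in $\Psi$.

\begin{lemma}\label{lem:graph}
If the graph has a vertex of degree at most $j$, and $N\ge6a+j+3$, then $\h$ contains a block of defect at most $6a+j$.
\end{lemma}

\begin{proof}
Every root supported on two vertices is good. Take $I$ to consist of the given vertex and the vertices not joined to it.
\end{proof}

\begin{lemma}\label{lem:nu}
If $\h$ contains a block of defect $t$ and $M$ does not have rank one type, then $\nu\le k+32t+17$.
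\end{lemma}

\begin{proof}
Let $d=\lfloor\nu/4\rfloor$, and embed $\mathfrak{sp}(d)$ in $\fb$ so that $U$ is the sum of $\HH^d$ and a trivial module. This gives a nontrivial action of $\Sp(d)$ fixing $p$. By \eqref{split}, $T_pM$ is the sum of a trivial module and $r$ copies of $\HH^d$, with $1\le r\le2t+1$. Proposition~\ref{prop:sp} gives $\nu-2\le4d<16(2t+1)+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Set $m=c+k$. Each of $a$, $c+1$ and $k$ is at most $m$.

Suppose that some classical ideal has $N>281m$. By Lemma~\ref{lem:few}, its graph has a vertex of degree at most
$$\frac{(c+1)(8N+k)}{N-6a}\le10(c+1).$$
By Lemma~\ref{lem:graph}, $\h$ contains a block of defect $t\le16m$. Lemma~\ref{lem:nu} now gives $2N\le34t+k+17\le562m$, a contradiction.

So we may take $D=8\cdot281m$ for all roots. By \eqref{dim} and Lemma~\ref{lem:few},
$$n\le c+a+3aD+(c+1)(D+k)\le(a+1)(4D+3m)<9000(a+1)m .\qedhere$$
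\end{proof}

\section{Homogeneous spaces of a given corank}\label{sec:hom}

Let $M=G/H$, so that $c=0$ and $a=s$. Fix an invariant inner product $Q$ on $\g$ and identify $T_pM$ with $\p=\h^\perp$. The metric is $Q(P\,\cdot\,,\cdot)$ for a positive symmetric operator $P$ commuting with $H$. The first lemma is standard (compare \cite{wz}).

\begin{lemma}\label{lem:zero}
Let $X,Y\in\p$ be orthonormal, with $X$ an eigenvector of $P$. If $[X,Y]=[X,PY]=0$, then $\sec(X,Y)=0$.
\end{lemma}

\begin{proof}
For commuting $X,Y\in\p$ and any $Z\in\g$, the Koszul formula gives
$$2\bra{\nabla_XY}Z_p=\pm Q([X,PY]+[Y,PX],Z).$$
So $\nabla_XY$ and $\nabla_XX$ vanish at $p$. Apply \eqref{gauss}.
\end{proof}

\begin{lemma}\label{lem:2k}
If $\h$ contains a block $\fb$ of defect $t$ and $M$ does not have rank one type, then $n\le2k+48t+22$.
\end{lemma}

\begin{proof}
Since $\fb$ acts nontrivially on $\p$, some eigenspace of $P$ contains a nontrivial irreducible $\fb$-submodule $\m$. By \eqref{split}, $\m\subset\Hom_\KK(U',U)$. The commutant of $\fb$ on $U$ is $\KK$. So, viewing $\g_1$ as skew-Hermitian matrices on $U\oplus U'$, we have
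$$\m=\{uw^*-wu^*\mid u\in U\}$$
for some nonzero $w\in U'$. Fix a unit vector $X=uw^*-wu^*$ in $\m$.

The orthogonal complement $\mathfrak q$ of $\m$ in $\p$ is $P$-invariant and has dimension $n-\nu$. Let $Y\in\mathfrak q$, and let $Y_1$ be its component in $\g_1$. As $Y\perp\m$, we have $Y_1w\in U'$. As $Y\perp\fb$, we have $Y_1u\in U'$, or $Y_1u\in\RR iu+U'$ in type $A$. Thus $Y_1u=Y_1w=0$ amounts to at most $8t+3$ linear conditions, and it implies $[X,Y]=0$.

Impose these conditions on both $Y$ and $PY$. Lemma~\ref{lem:zero} and \eqref{count} give
$$n-\nu-2(8t+3)\le k-1 .$$
Now add the inequality of Lemma~\ref{lem:nu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $n\ge2k+144(s+5)^2$. Since
$$48(6s+64)+22<144(s+5)^2,$$
it suffices by Lemma~\ref{lem:2k} to find a block of defect at most $6s+64$ in $\h$.

Assume first that $\Psi$ is empty. If every classical ideal had $N\le6s+2$, then \eqref{dim} with $D=48s+240$ would give $n\le144s^2+721s$, which is false. So some ideal has $N\ge6s+3$, and Lemma~\ref{lem:graph} applies with $j=0$.

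Now let $\alpha\in\Psi$. By Lemma~\ref{lem:eta}, $\g_\alpha\subset\p$ and $P$ is scalar on $\g_\alpha$. A nonzero $X\in\g_\alpha$ is conjugate to a multiple of the coroot of $\alpha$. So its centralizer in $\g$ has codimension at most $D$, where $D=8N$ or $240$ according to the ideal containing $\g_\alpha$. Lemma~\ref{lem:zero} and \eqref{count} give $n-2D\le k<n/2$, whence $n<4D$.

As $n>3600$, the ideal is classical, and $N>n/32>45s+112$. Its graph has at least $N/2$ vertices, and the sum of their degrees is at most $|\Psi|\le n<32N$. So Lemma~\ref{lem:graph} applies with $j=64$.
\end{proof}

\section{Types A, B, C and D}\label{sec:classical}

We turn to Theorem~\ref{main1}. Let $M=G/H$ with $\chi(M)\ne0$. Then $H$ is connected and $S=T$. Every root is good, and $\Psi=\Phi\setminus\Phi_H$, where $\Phi_H$ is the closed subsystem of roots of $H$. In particular, $n=|\Psi|$. Since the action is effective, $\g$ is semisimple and $\Psi$ meets every component of $\Phi$.

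For $\alpha\in\Psi$, let $z(\alpha)$ be the number of roots in $\Psi$ strongly orthogonal to $\alpha$, and set $\delta(\alpha)=n-2z(\alpha)$. The vectors $\eta_\alpha$ are zero, so $z(\alpha)\le k-1$ by Lemma~\ref{lem:eta} and \eqref{count}. Hence
\begin{equation}\label{delta}
n\le2k-2+\delta(\alpha).
\end{equation}

\begin{prop}\label{prop:delta}
Suppose that $n>18$, and that $M$ is neither $F_4/\mathrm{Spin}(8)$, nor diffeomorphic to a rank one symmetric space, nor a Grassmannian $SO(m+2)/(SO(2)\times SO(m))$. Then $\delta(\alpha)\le22$ for some $\alpha\in\Psi$.
\end{prop}

This implies Theorem~\ref{main1}. Indeed, $n\le2k+20$ if $n\le18$ or if the proposition applies. The Grassmannians with $n>18$ are isotropy irreducible, so the metric is symmetric. In the tangent space $\RR^2\otimes\RR^m$ the vector $x\otimes y$ has zero curvature with all of $x^\perp\otimes y^\perp$, so $n=2m\le2k$. Finally, $F_4/\mathrm{Spin}(8)$ has dimension $24$ and carries an invariant metric of positive sectional curvature \cite{wallach}.

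If $\Phi$ is reducible, choose $\alpha\in\Psi$ in a component containing the fewest elements of $\Psi$. Then $\delta(\alpha)\le0$. So assume that $\Phi$ is irreducible.

We will usually choose $\alpha\in\Psi$ at random. If $\pi(\beta)$ is the probability that $\alpha$ is not strongly orthogonal to $\beta$, then the mean of $\delta(\alpha)$ is
\begin{equation}\label{mean}
\sum_{\beta\in\Psi}\bigl(2\pi(\beta)-1\bigr).
\end{equation}

In the rest of this section $\Phi$ is classical, with $N$ coordinates. As $n>18$, we have $N\ge4$. Join $i$ and $j$ if some root with support $\{i,j\}$ lies in $\Phi_H$, and call the connected components {\it parts}. Every root whose support meets two parts lies in $\Psi$.

\medskip
\noindent Case 1. Every part has at most $N-2$ elements.

The indices split into two unions of parts $I,J$ of sizes $x,y\ge2$. Choose $(i,j)\in I\times J$ uniformly and set $\alpha=\eps_i-\eps_j$. Let $\mu=2$ in type $A$ and $\mu=4$ otherwise. The $\mu xy$ roots whose support meets both $I$ and $J$ have $\pi\le(x+y-1)/xy$. So they contribute at most
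$$\mu\bigl(2-(x-2)(y-2)\bigr)\le8$$
to \eqref{mean}. The roots supported on two elements of $I$ have $\pi\le2/x$, and contribute at most $\max\{0,2(x-1)(4-x)\}\le4$. The same holds for $J$. Roots with one-element support have $\pi\le1/2$. So the mean is at most $16$.

\medskip
\noindent Case 2. Some part $I$ has $x\ge N-1$ elements.

In type $A$ this gives $M=\CC P^{N-1}$. In the other types we may change the signs of the coordinates so that $\Phi_H$ contains all $\eps_i-\eps_j$ with $i\ne j$ in $I$. It then contains either all or none of the corresponding roots $\eps_i+\eps_j$.

Suppose that it contains none, and choose $\alpha$ uniformly among them. The roots $\pm(\eps_i+\eps_j)$ supported in $I$ contribute at most $4(2x-3)-x(x-1)\le8$. At most $6x$ roots have exactly one index in $I$. These have $\pi\le2/x$ and contribute at most $\max\{0,6(4-x)\}\le6$. The remaining roots have $\pi=0$. So the mean is at most $14$.

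Suppose that it contains all of them. In type $C$ we get $\Phi_H\supset C_{N-1}$, so $M$ is $\CC P^{2N-1}$ or $\HH P^{N-1}$. In type $D$ we get $\Phi_H=D_{N-1}$, and $M$ is one of the excluded Grassmannians. In type $B$, if $x=N$, then $M=S^{2N}$. Otherwise, say $I=\{2,\dots,N\}$. If $\eps_2\in\Phi_H$, then $\Phi_H=B_{N-1}$ and $M$ is again an excluded Grassmannian. If not, then $\eps_2\in\Psi$ is strongly orthogonal to the roots $\pm\eps_1\pm\eps_j$, $j\ge3$. Since $n\le6N-4$, we get
$$\delta(\eps_2)\le6N-4-8(N-2)\le4 .$$

\section{Exceptional Lie algebras}\label{sec:exc}

We now finish the proof of Proposition~\ref{prop:delta}. Type $G_2$ is excluded by $n>18$.

\subsection{$F_4$}

If $\Psi$ contains no long root, then $\Phi_H$ is $D_4$ or $B_4$, and $M$ is $F_4/\mathrm{Spin}(8)$ or the Cayley plane.

Let $\alpha\in\Psi$ be long. The $18$ roots orthogonal to $\alpha$ form a system $\Phi_\alpha$ of type $C_3$, and all are strongly orthogonal to $\alpha$. Hence $\delta(\alpha)\le30-z(\alpha)$, and we are done if $z(\alpha)\ge8$. Otherwise $\Phi_\alpha\subset\Phi_H$, because a proper closed subsystem of $C_3$ has at most $10$ roots.

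The root spaces of the $14$ roots $\beta$ with $\bra\beta{\alpha^\vee}=1$ form an irreducible module for this $C_3$, and $\alpha$ is a sum of two such roots. So none of them lies in $\Phi_H$, and $\Phi_H=\Phi_\alpha$. Take a long root $\beta$ among them. Then $\beta\in\Psi$ and $\Phi_\beta\not\subset\Phi_H$, so $z(\beta)\ge8$ and $\delta(\beta)\le22$.

\subsection{$E_6$, $E_7$, $E_8$}

Here orthogonal roots are strongly orthogonal. In an irreducible simply laced system with Coxeter number $h$, each root is orthogonal to all but $4h-6$ roots.

Let $\Phi'\supset\Phi_H$ be a maximal proper closed subsystem of $\Phi$. By Borel and de Siebenthal \cite{bds}, it appears in Table~\ref{table1}. Choose $\alpha$ uniformly among the $n'$ roots outside $\Phi'$. Then
$$\sum_{\beta\in\Phi}\bigl(2\pi(\beta)-1\bigr)=8h-12-|\Phi| ,$$
which is $12$, $6$ and $-12$ in the three types. If $\beta$ lies in a component of $\Phi'$ with Coxeter number $h_\beta$, then $\pi(\beta)=4(h-h_\beta)/n'$. So \eqref{mean} is at most
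\begin{equation}\label{E}
8h-12-|\Phi|+\sum_{\beta\in\Phi'}\max\Bigl\{0,\,1-\frac{8(h-h_\beta)}{n'}\Bigr\}.
\end{equation}
Only components of type $E$ contribute to the last sum. The table shows that \eqref{E} never exceeds $14$. This proves Proposition~\ref{prop:delta} and Theorem~\ref{main1}.

\begin{table}[htbp]
\caption{Maximal closed subsystems in type $E$}\label{table1}
\[
\begin{array}{|c|l|r|r|r|}
\hline
\Phi&\Phi'&n'&\min_\beta 8(h-h_\beta)&\text{bound \eqref{E}}\\ \hline\hline
E_6&D_5&32&32&12\\
&A_5+A_1&40&48&12\\
&3A_2&54&72&12\\ \hline
E_7&E_6&54&48&14\\
&D_6+A_1&64&64&6\\
&A_7&70&80&6\\
&A_5+A_2&90&96&6\\ \hline
E_8&E_7+A_1&112&96&6\\
&D_8&128&128&-12\\
&E_6+A_2&162&144&-4\\
&A_8&168&168&-12\\
&2A_4&200&200&-12\\ \hline
\end{array}
\]
\end{table}

\section{The corollaries}\label{sec:cor}

By \cite[\S2]{dgm}, each space in Table~\ref{table2} has an invariant metric with $\Ric_k>0$. None has rank one type. The first is the complex quadric, on which the top power of a generator of $H^2$ is twice a generator. The second has $b_4=2$. The third has odd dimension and $\pi_{m-1}\ne0$.

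\begin{table}[htbp]
\caption{Homogeneous spaces with $k$ close to $n/2$}\label{table2}
\[
\begin{array}{|l|c|c|c|c|}
\hline
M&&n&k&s\\ \hline\hline
SO(m+2)/(SO(2)\times SO(m))&m\ge3&2m&m&0\\
\Sp(m+1)/(\Sp(1)^2\times\Sp(m-1))&m\ge4&8m-4&4m-7&0\\
SO(m+1)/SO(m-1)&m\ge4&2m-1&m-1&1\\ \hline
\end{array}
\]
\end{table}

The lower bound in Corollary~\ref{cor1} comes from the first row if $k\ge3$, and from $F_4/\mathrm{Spin}(8)$ if $k\le2$. The upper bounds are Theorem~\ref{main3} with $s=0$, and Theorem~\ref{main1}.

For Corollary~\ref{cor2}, Theorem~\ref{main2} gives
$$\frac kn>\frac12-\frac{72(s+5)^2}{n},$$
and $k/n\to1/2$ along each row of Table~\ref{table2}.

\end{document}
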